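\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\h}{\mathrm H}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\perf}{\mathsf{Perf}}
\newcommand{\Dqc}{\mathsf D_{\mathrm{qc}}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the toric criterion for tensor generation}
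\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} 14M25 (primary), 14F08 (secondary)}
\footnotetext{\emph{Key words and phrases.} toric variety, perfect complex, tensor generation, Mayer--Vietoris sequence}}

\begin{abstract}
Ito, Zeng, and Zeng determined, in terms of the fan, which line bundles on a proper toric variety have tensor powers that generate the category of perfect complexes. Their argument rests on the derived Nakai--Moishezon criterion of Ito--Olander. We give a direct proof that uses neither this criterion nor results deduced from it. Sufficiency comes from one Mayer--Vietoris sequence at each cone, and necessity from an explicit rational curve. The same argument proves their Kleiman-type criterion and extends it to toric varieties that are not proper.
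\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $\cL$ be a line bundle on a variety $X$. One says that $\cL$ is \emph{$\otimes$-generating} if no proper thick subcategory of $\perf(X)$ contains $\cL^{\otimes n}$ for all $n\in\bb Z$. Ito introduced this notion in connection with the Bondal--Orlov reconstruction theorem \cite{Ito25}. For proper $X$, the derived Nakai--Moishezon criterion of Ito and Olander \cite[Theorem 1.1]{IO25} says that it amounts to $\cL$ being big or anti-big on each closed subvariety. Starting from that result, Ito, M.~R.~Zeng, and X.~Zeng \cite{IZZ26} showed that in the toric case the property can be read off from the fan.

In this paper, we prove their theorem directly. Let $X=X_\Sigma$ be the toric variety over a field $k$ defined by a fan $\Sigma$ in $N_{\bb R}$, and let $M$ be the lattice dual to $N$. A ray $\rho$ has primitive generator $u_\rho$ and invariant divisor $D_\rho$. For $\tau\in\Sigma$, let $\tau(1)$ be its set of rays, let $V(\tau)$ be its orbit closure, and put
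\[
\Lk(\tau):=\bigcup_{\sigma\succ\tau}\sigma(1)\setminus\tau(1).
\]
Following \cite{IZZ26}, we attach to $D=\sum_\rho a_\rho D_\rho$ the polyhedra
\[
P_D(\tau):=\{m\in M_{\bb R}\mid \bra{m,u_\rho}=-a_\rho\text{ for }\rho\in\tau(1),\ \ \bra{m,u_\rho}\geq-a_\rho\text{ for }\rho\in\Lk(\tau)\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{IZZ26}}; proved in Section~\ref{sec:criterion}]\label{thm:A}
Suppose $X=X_\Sigma$ is proper. Let $D=\sum_\rho a_\rho D_\rho$ be $\bb Q$-Cartier, and let $l>0$ be an integer such that $lD$ is Cartier. The following conditions are equivalent.
\begin{enumerate}
\item $\cO_X(lD)$ is $\otimes$-generating.
\item For each $\tau\in\Sigma$, the line bundle $\cO_X(lD)|_{V(\tau)}$ is big or anti-big.
\item For each $\tau\in\Sigma$, at least one of $P_D(\tau)$ and $P_{-D}(\tau)$ has dimension $\dim X-\dim\tau$.
\end{enumerate}
When every $a_\rho$ is positive, one can add a fourth equivalent condition.
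\begin{enumerate}[start=4]
\item For each nonzero $\tau\in\Sigma$, there is an affine hyperplane in $N_{\bb R}$ through the points $u_\rho/a_\rho$, $\rho\in\tau(1)$, such that the points $u_\rho/a_\rho$, $\rho\in\Lk(\tau)$, all lie in one of its two open half-spaces.
\end{enumerate}
\end{theorem}

The proof also gives the second main result of \cite{IZZ26}, with the properness hypothesis removed.

\begin{theorem}[Theorem~\ref{thm:curve}; {\cite[Theorem 1.3]{IZZ26}} for proper $X$]\label{thm:B}
A line bundle on a toric variety $X$ is $\otimes$-generating exactly when its degree on every irreducible complete curve in $X$ is nonzero.
\end{theorem}

Here is the argument in outline. At a cone $\tau$, conditions (ii), (iii), and (iv) all express the solvability of one linear system. A solution is a monomial section $s$ of a power of $\cL=\cO_X(lD)$, defined on an open neighborhood $W$ of $V=V(\tau)$ and invertible precisely on the affine chart $U_\tau$. Suppose that no twist $K\otimes\cL^{\otimes n}$ of a complex $K$ has any cohomology on $X$. By Mayer--Vietoris, restriction from $W$ to $W\setminus V$ is injective on the cohomology of every twist. Inverting $s$ gives
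\[
\h^i(U_\tau,K)\hookrightarrow\h^i(U_\tau\setminus V,K).
\]
Since $U_\tau\setminus V$ is covered by smaller charts, $K=0$ by induction. If instead the system has no solution, the dual system yields a rational curve $f\colon C\to X$ with $f^*\cL$ trivial, and $f_*\cO_C(-1)$ is orthogonal to all powers of $\cL$.

For comparison, the proof in \cite[Theorem 3.1]{IZZ26} quotes the derived Nakai--Moishezon criterion for (i) $\implies$ (ii). For the converse, it passes from $X$ to the reduced toric boundary by \cite[Lemma 3.19]{IO25}, and then to the components of the boundary by \cite[Corollary 1.3]{IO25}. That corollary is itself deduced from the criterion for arbitrary noetherian schemes \cite[Theorem 1.2]{IO25}. One direction of the latter has to extract sections from the abstract generation hypothesis, and the other is a noetherian induction through all closed subschemes, including reducible and nonreduced ones. All of these steps are avoided here, as is the restriction of a complex to any closed subscheme. Beyond basic toric geometry and sheaf cohomology, we use only the standard test for compact generation (Lemma~\ref{lem:orthogonal}), on which \cite{IO25} also relies.

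Several ingredients are borrowed. Inverting a \emph{global} section to show that $K$ vanishes on an affine open set is a standard argument, used for instance in \cite[\S3.1]{IO25}. The monomial section for $\tau=\{0\}$, and the dictionary between (ii), (iii), and (iv), are in \cite[\S\S2.3, 3.1, 3.2]{IZZ26}. The idea of using linear programming duality to find a rational curve that trivializes $\cL$ comes from \cite[\S4.1]{IZZ26}, where it serves to deduce Theorem~\ref{thm:B} from Theorem~\ref{thm:A}. Our formula for the curve is Payne's \cite[Proposition 2]{Pay06}. We prove each of these ingredients in the form needed. The new step is Proposition~\ref{prop:sufficiency}, in which a section defined only near $V(\tau)$ takes the place of a global one. A different stratification method, for generation by the structure sheaf and based on derived fiber products, is due to Jiang and Stevenson \cite[\S5]{JS26}.

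Section~\ref{sec:preliminaries} collects the standard facts we need. Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:A} and an example. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:curves}.

\section{Preliminaries}\label{sec:preliminaries}

The field $k$ is arbitrary, and $X=X_\Sigma$ is not assumed to be simplicial. It is assumed to be proper only where we say so.

\subsection{Toric conventions}\label{subsec:toric}

Our references are \cite[\S\S3.2, 4.2]{CLS11} and, for general fields, \cite{Dan78}. We write $\tau\prec\sigma$ if $\tau$ is a face of $\sigma$, allowing equality, and we set $M(\tau):=M\cap\tau^\perp$. The chart $U_\tau=\spec k[\tau^\vee\cap M]$ is the union of the orbits $O(\gamma)$ with $\gamma\prec\tau$. The closed subvariety $V(\tau)$ is the union of the orbits $O(\sigma)$ with $\sigma\succ\tau$. Consequently,
\begin{equation}\label{eq:orbits}
V(\tau)\subseteq W_\tau:=\bigcup_{\sigma\succ\tau}U_\sigma
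\qquad\text{and}\qquad
U_\tau\setminus V(\tau)=\bigcup_{\gamma\prec\tau,\ \gamma\neq\tau}U_\gamma .
\end{equation}
The variety $V(\tau)$ is toric, with torus $O(\tau)=\spec k[M(\tau)]$ and charts
\begin{equation}\label{eq:charts}
V(\tau)\cap U_\sigma=\spec k[\sigma^\vee\cap M(\tau)]\qquad(\sigma\succ\tau).
\end{equation}
Here a character $\chi^m$ with $m\in\sigma^\vee\cap M(\tau)$ restricts to the character of the same name. For $\rho\in\Lk(\tau)$, the linear form $\bra{-,u_\rho}$ is nonzero on $\tau^\perp$, because $\sigma\cap\spn(\tau)=\tau$ whenever $\sigma\succ\tau$.

Every line bundle on $X$ has the form $\cO_X(D)$ with $D=\sum_\rho a_\rho D_\rho$ Cartier. We have $\dv(\chi^m)=\sum_\rho\bra{m,u_\rho}D_\rho$. For each cone $\sigma$ there is $m_\sigma\in M$ such that $D=\dv(\chi^{-m_\sigma})$ on $U_\sigma$, that is, $\bra{m_\sigma,u_\rho}=-a_\rho$ for $\rho\in\sigma(1)$.

A line bundle $\cA$ on a proper variety of dimension $d$ is \emph{big} if $\limsup_{n\to\infty}h^0(\cA^{\otimes n})/n^d>0$. It is \emph{anti-big} if its inverse is big.

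\subsection{Derived categories and \texorpdfstring{$\otimes$}{tensor}-generation}\label{subsec:derived}

Let $Y$ be a separated noetherian scheme and $\cA$ a line bundle on $Y$. We write $\Dqc(Y)$ for the unbounded derived category of complexes with quasi-coherent cohomology sheaves, and $\h^i(Y,K)$ for hypercohomology. A cover by two open sets has a Mayer--Vietoris sequence \cite[Tag 08BX]{Stacks}. If $Y$ is affine, then $\h^i(Y,K)$ is the module of sections of the $i$-th cohomology sheaf of $K$ \cite[Tag 06Z0]{Stacks}, so these groups vanish for all $i$ only if $K=0$.

\begin{lemma}\label{lem:orthogonal}
The line bundle $\cA$ is $\otimes$-generating if and only if $K=0$ is the only object of $\Dqc(Y)$ with $\h^i(Y,K\otimes\cA^{\otimes n})=0$ for all $i,n\in\bb Z$.
\end{lemma}
\begin{proof}
The category $\Dqc(Y)$ is compactly generated, and its compact objects are the perfect complexes \cite[Theorem 3.1.1]{BV03}. In a compactly generated triangulated category, a set of compact objects generates all compact objects as a thick subcategory exactly when no nonzero object is right orthogonal to all of its shifts \cite[Lemma 2.2]{Nee92}, \cite[Theorem 2.1.2]{BV03}. Finally, $\operatorname{Hom}(\cA^{\otimes-n},K[i])=\h^i(Y,K\otimes\cA^{\otimes n})$.
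\end{proof}

The next statement is often called Deligne's formula (cf.\ \cite[Lemma 2.6]{IO25}). We write $Y_s$ for the open set where a section $s$ does not vanish.

\begin{lemma}\label{lem:invert}
Let $s\in\h^0(Y,\cA)$ and $K\in\Dqc(Y)$. The maps $\alpha\mapsto\alpha|_{Y_s}/s^n$ define an isomorphism
\[
\varinjlim_{n\geq0}\h^i(Y,K\otimes\cA^{\otimes n})\xrightarrow{\ \sim\ }\h^i(Y_s,K),
\]
where the transition maps are multiplication by $s$. It is compatible with restriction to open subsets of $Y$.
\end{lemma}
\begin{proof}
Compatibility is clear from the formula. If $Y$ is affine and $\cA$ is trivial, both sides equal $\h^i(Y,K)[1/s]$. In general, cover $Y$ by finitely many such affine open sets and induct on their number, using Mayer--Vietoris, the exactness of direct limits, and the five lemma.
\end{proof}

\section{The combinatorial criterion}\label{sec:criterion}

Replacing $D$ by $lD$ rescales the polytopes and points in Theorem~\ref{thm:A} and affects neither (iii) nor (iv). From now on, therefore, $D=\sum_\rho a_\rho D_\rho$ is Cartier and $\cL=\cO_X(D)$.

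\subsection{The criterion as a linear system}\label{subsec:linear}

\begin{definition}\label{def:witness}
A \emph{witness} at $\tau\in\Sigma$ is a pair $(m,e)\in M_{\bb R}\oplus\bb R$ such that
\[
\bra{m,u_\rho}+ea_\rho=0\quad\text{for }\rho\in\tau(1),
\qquad
\bra{m,u_\rho}+ea_\rho>0\quad\text{for }\rho\in\Lk(\tau).
\]
It is \emph{integral} if it lies in $M\oplus\bb Z$.
\end{definition}

\begin{remark}\label{rem:normalize}
Replacing $D$ by $D+\dv(\chi^{m_\tau})$ preserves $\cL$ up to isomorphism, translates $P_{\pm D}(\tau)$, and transforms witnesses by the lattice automorphism $(m,e)\mapsto(m-em_\tau,e)$. When studying a single cone $\tau$, we may thus assume that $D$ is \emph{normalized at $\tau$}, meaning that $a_\rho=0$ for $\rho\in\tau(1)$. Then $D$ is zero on $U_\tau$, we have $m_\sigma\in M(\tau)$ for all $\sigma\succ\tau$, and the witnesses form an open cone in $\tau^\perp\oplus\bb R$. In particular, for any $D$, if there is a witness at $\tau$, then there is an integral one with $e\neq0$.
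\end{remark}

\begin{lemma}\label{lem:section}
If $(m,e)$ is an integral witness at $\tau$, then $s=\chi^m$ is a section of $\cL^{\otimes e}$ over $W_\tau$, and $(W_\tau)_s=U_\tau$.
\end{lemma}
\begin{proof}
Let $\sigma\succ\tau$. On $U_\sigma$, the divisor $\dv(\chi^m)+eD$ of $s$ is effective, and its components are the $D_\rho$ with $\rho\in\sigma(1)\setminus\tau(1)$. Removing these from $U_\sigma$ leaves the orbits $O(\gamma)$ with $\gamma(1)\subseteq\tau(1)$, whose union is $U_\tau$.
\end{proof}

\begin{prop}\label{prop:sufficiency}
If there is a witness at every cone of $\Sigma$, then $\cL$ is $\otimes$-generating.
\end{prop}
\begin{proof}
Let $K\in\Dqc(X)$ satisfy $\h^i(X,K\otimes\cL^{\otimes n})=0$ for all $i,n\in\bb Z$. By Lemma~\ref{lem:orthogonal}, it is enough to show that $K|_{U_\tau}=0$ for every $\tau$. We use induction on $\dim\tau$.

Write $W=W_\tau$ and $V=V(\tau)$. Take $s\in\h^0(W,\cL^{\otimes e})$ as in Lemma~\ref{lem:section}, and put $K_n:=K\otimes\cL^{\otimes ne}$. By \eqref{eq:orbits}, the open sets $W$ and $X\setminus V$ cover $X$, so there are exact sequences
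\[
0=\h^i(X,K_n)\longrightarrow\h^i(W,K_n)\oplus\h^i(X\setminus V,K_n)\longrightarrow\h^i(W\setminus V,K_n).
\]
In particular, the restriction maps $\h^i(W,K_n)\to\h^i(W\setminus V,K_n)$ are injective. They commute with multiplication by $s$. Taking the direct limit over $n$ and applying Lemma~\ref{lem:invert} to $W$ and to $W\setminus V$, we obtain injections
\[
\h^i(U_\tau,K)\hookrightarrow\h^i(U_\tau\setminus V,K)\qquad(i\in\bb Z).
\]
The target is zero: $U_\tau\setminus V$ is empty if $\tau=\{0\}$, and otherwise $K$ vanishes on it by \eqref{eq:orbits} and induction. Since $U_\tau$ is affine, $K|_{U_\tau}=0$.
\end{proof}

For the converse, we use Gordan's alternative \cite[\S7.8]{Sch86}: if finitely many integral linear forms $w_j$ are not simultaneously positive at any real point, then $\sum_jc_jw_j=0$ for some integers $c_j\geq0$, not all zero. (The origin cannot be strictly separated from the convex hull of the $w_j$, so it is a convex combination of them, and the coefficients can be taken rational.)

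\begin{prop}\label{prop:necessity}
Suppose there is no witness at some cone $\tau$. Then there are a finite extension $k'/k$ and a finite $k$-morphism $f\colon\bb P^1_{k'}\to X$ such that $f^*\cL$ is trivial. Moreover, $\cL$ is not $\otimes$-generating.
\end{prop}
\begin{proof}
Normalize $D$ at $\tau$. Throughout the proof, $\rho$ runs over $\Lk(\tau)$. Gordan's alternative for the forms $(m,e)\mapsto\bra{m,u_\rho}+ea_\rho$ on $M(\tau)\oplus\bb Z$ gives integers $c_\rho\geq0$, not all zero, with
\begin{equation}\label{eq:relation}
\sum_\rho c_\rho\bra{m,u_\rho}=0\quad\text{for all }m\in M(\tau),
\qquad
\sum_\rho c_\rho a_\rho=0.
\end{equation}
Choose distinct elements $t_\rho$ in a finite extension $k'$ of $k$, and let $C=\bb P^1_{k'}$ with coordinate $t$. As in \cite[Proposition 2]{Pay06}, set
\[
f^*\chi^m:=\prod_\rho(t-t_\rho)^{c_\rho\bra{m,u_\rho}}\qquad(m\in M(\tau)).
\]
By the first relation in \eqref{eq:relation}, these functions have no zero or pole at $\infty$. They therefore define a morphism $f$ from the complement of the points $t_\rho$ in $C$ to $O(\tau)$. It is nonconstant, since some $c_\rho$ is positive and $\bra{-,u_\rho}$ is nonzero on $M(\tau)$.

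Given $\rho$, pick $\sigma\succ\tau$ with $\rho\in\sigma(1)$. For $m\in\sigma^\vee\cap M(\tau)$, the function $f^*\chi^m$ has order $c_\rho\bra{m,u_\rho}\geq0$ at $t_\rho$. By \eqref{eq:charts}, $f$ extends across $t_\rho$ and sends this point into $U_\sigma$. We obtain a nonconstant morphism $f\colon C\to X$. It is proper and quasi-finite, hence finite.

The divisor $D$ is zero on $U_\tau$, so $f^*D$ is defined and supported on the points $t_\rho$. With $\sigma$ as above, the local equation $\chi^{-m_\sigma}$ of $D$ pulls back to a function of order $-c_\rho\bra{m_\sigma,u_\rho}=c_\rho a_\rho$ at $t_\rho$. By the second relation in \eqref{eq:relation}, $f^*D$ has degree zero, so $f^*\cL\cong\cO_C$.

Finally, $K:=f_*\cO_C(-1)$ is a nonzero coherent sheaf, and the projection formula gives
\[
\h^i(X,K\otimes\cL^{\otimes n})\cong\h^i(C,\cO_C(-1))=0\qquad(i,n\in\bb Z).
\]
By Lemma~\ref{lem:orthogonal}, $\cL$ is not $\otimes$-generating.
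\end{proof}

Together, the two propositions prove the following.

\begin{theorem}\label{thm:witness}
On any toric variety $X_\Sigma$, the line bundle $\cL=\cO_X(D)$ is $\otimes$-generating if and only if there is a witness at every cone of $\Sigma$. \qed
\end{theorem}

\subsection{Bigness, polytopes, and hyperplanes}\label{subsec:dictionary}

It remains to compare witnesses with the conditions of Theorem~\ref{thm:A}. The first comparison is the usual count of lattice points.

\begin{lemma}\label{lem:big}
Suppose $X$ is proper. Let $\tau\in\Sigma$ and $d=\dim X-\dim\tau$. Then
\[
\cL|_{V(\tau)}\text{ is big}\iff\dim P_D(\tau)=d\iff\text{there is a witness at $\tau$ with }e>0.
\]
\end{lemma}
\begin{proof}
Normalize $D$ at $\tau$. Then $P:=P_D(\tau)$ is cut out in the $d$-dimensional space $\tau^\perp$ by the inequalities $\bra{m,u_\rho}+a_\rho\geq0$, $\rho\in\Lk(\tau)$. Their linear parts are nonzero, so $m$ is interior to $P$ exactly when all of them are strict, that is, when $(m,1)$ is a witness. This proves the second equivalence.

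Let $n>0$. Since $D$ is zero on $U_\tau$, the sections of $\cL^{\otimes n}|_{V(\tau)}$ over $O(\tau)$ are identified with $k[M(\tau)]$. By \eqref{eq:charts}, those regular on $V(\tau)\cap U_\sigma$ form the subspace $\chi^{nm_\sigma}k[\sigma^\vee\cap M(\tau)]$. It is spanned by the $\chi^m$, $m\in M(\tau)$, with $\bra{m,u_\rho}+na_\rho\geq0$ for $\rho\in\sigma(1)$. Intersecting over $\sigma\succ\tau$ gives
\[
h^0\bigl(\cL^{\otimes n}|_{V(\tau)}\bigr)=\#\bigl(nP\cap M(\tau)\bigr).
\]
The fan of $V(\tau)$ is complete, so the forms $\bra{-,u_\rho}$, $\rho\in\Lk(\tau)$, positively span the dual of $\tau^\perp$, and $P$ is bounded. Hence $\#(nP\cap M(\tau))/n^d$ is a Riemann sum converging to the $d$-dimensional volume of $P$, where a point has volume $1$ if $d=0$. This volume is positive exactly when $\dim P=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:witness}, condition (i) says that every cone has a witness. We check that the other conditions say the same.

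By Remark~\ref{rem:normalize}, only witnesses with $e\neq0$ need to be considered. A pair $(m,e)$ is a witness for $D$ exactly when $(m,-e)$ is one for $-D$. Thus Lemma~\ref{lem:big}, applied to $D$ and to $-D$, settles (ii) and (iii).

Suppose now that all $a_\rho$ are positive. Then $(m,e)=(0,1)$ is a witness at the zero cone. For $\tau\neq\{0\}$, divide the conditions of Definition~\ref{def:witness} by $a_\rho$. They then say that the affine function $h(u)=\bra{m,u}+e$ vanishes at $u_\rho/a_\rho$ for $\rho\in\tau(1)$ and is positive at $u_\rho/a_\rho$ for $\rho\in\Lk(\tau)$. A hyperplane as in (iv) has such an equation $h$. Conversely, for a witness with $e\neq0$, the function $h$ has a zero and satisfies $h(0)\neq0$. It is therefore nonconstant, and $\{h=0\}$ is a hyperplane as in (iv).
\end{proof}

\subsection{An example}\label{subsec:example}

The sections used in Proposition~\ref{prop:sufficiency} need not extend to $X$, as the Hirzebruch surfaces of \cite[Example 3.7]{IZZ26} show.

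\begin{example}
Let $X=F_r$, $r\geq0$, with ray generators $(1,0)$, $(0,1)$, $(-1,r)$, $(0,-1)$, and let $D=-K_X$, so that all $a_\rho=1$. The zero cone has a witness as above, and a maximal cone $\sigma$ has the witness $(m_\sigma,1)$. At the rays through $(1,0)$, $(-1,r)$, $(0,-1)$, we can take $e=1$ and $m=(-1,0)$, $(1,0)$, $(0,1)$, respectively. At the ray through $(0,1)$, the conditions on $m=(m_1,m_2)$ and $e$ are
\[
m_2=-e,\qquad -e<m_1<(1-r)e.
\]
They can be solved for $m$ exactly when $(2-r)e>0$. So $\omega_X$ is $\otimes$-generating precisely for $r\neq2$. For $r\geq3$ we must take $e<0$. Then $s$ is a pluricanonical form near the negative section, although $X$ has no nonzero global pluricanonical forms.
\end{example}

\section{The curve criterion}\label{sec:curves}

The sections of Lemma~\ref{lem:section} also control degrees on curves. This gives Theorem~\ref{thm:B} in the following form, which for proper $X$ is \cite[Theorem 4.4]{IZZ26}. Condition (iii) is the nowhere torsion property of \cite[\S2.1]{IO26}.

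\begin{theorem}\label{thm:curve}
For a line bundle $\cL$ on a toric variety $X$, not necessarily proper, the following conditions are equivalent.
\begin{enumerate}
\item $\cL$ is $\otimes$-generating.
\item No irreducible complete curve $C\subseteq X$ has $\deg(\cL|_C)=0$.
\item There is no finite morphism $f\colon C\to X$ from a normal irreducible projective curve such that $f^*\cL$ is torsion.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\implies$ (ii). Let $O(\tau)$ be the orbit containing the generic point of $C$, so that $C\subseteq V(\tau)\subseteq W_\tau$. By Theorem~\ref{thm:witness} and Lemma~\ref{lem:section}, some power $\cL^{\otimes e}|_C$ has a section with nonvanishing locus $C\cap U_\tau$. This locus is nonempty, and it is not all of $C$ because it is affine. Hence $e\deg(\cL|_C)>0$.

(ii) $\implies$ (iii). The degree of $f^*\cL$ is a positive multiple of the degree of $\cL$ on the curve $f(C)$, whereas a torsion line bundle has degree zero.

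(iii) $\implies$ (i). By Proposition~\ref{prop:necessity}, every cone has a witness, so Proposition~\ref{prop:sufficiency} applies.
\end{proof}

\end{document}
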